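\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trace}{Trace}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cyc}[1]{\mathrm{C}_{#1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\kbar}{{\overline k}}
\newcommand{\p}{\mathfrak p}
\newcommand{\cR}{\mathcal R}
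\newcommand{\cZ}{\mathcal Z}

\title{Prime divisors of point counts of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elliptic curve over a number field is determined up to isogeny by the sets of primes dividing the orders of its reductions. This was shown by Hall and Perucca, who asked about square-free abelian varieties of higher dimension. We show that the statement fails even for simple abelian varieties, with an explicit pair of threefolds over $\Q$, and we classify all simple counterexamples of dimension at most $3$. We also determine the geometric isogeny classes in which the statement always holds: they are exactly the cube-free ones. These results follow from a criterion, valid for arbitrary abelian varieties, that compares finitely many minimal polynomials in the geometric endomorphism algebra.
\end{abstract}

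\maketitle

\section{Introduction}

\subsection{Point counts and their prime divisors}

Let $A$ be an abelian variety over a number field $k$. For each prime $\p$ of good reduction, let $P_{A,\p}(t)$ be the characteristic polynomial of Frobenius, so that $\#A(\F_\p)=P_{A,\p}(1)$. By Faltings \cite{Fal83}, these polynomials determine $A$ up to isogeny. We study how much of $A$ can be recovered if we remember only which primes divide each integer $\#A(\F_\p)$.

\begin{definition}\label{D:relation}
For abelian varieties $A,B$ over $k$, write $A\preceq B$ if there are a set $S$ of primes of $k$ and a set $\Lambda$ of rational primes, both of density $1$, such that
\[
\ell\mid\#A(\F_\p)\quad\Longrightarrow\quad\ell\mid\#B(\F_\p)\qquad(\p\in S,\ \ell\in\Lambda).
\]
Write $A\approx B$ if $A\preceq B$ and $B\preceq A$.
\end{definition}

We will see that if $A\approx B$, then $\#A(\F_\p)$ and $\#B(\F_\p)$ have exactly the same prime divisors for every good $\p$ (Proposition~\ref{P:spectra}). Since $A\approx A^2$, one can only hope to recover varieties that are \emph{square-free}, that is, isogenous to a product of pairwise nonisogenous simple varieties.

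\subsection{Earlier work}

Hall and Perucca \cite{HP13} proved that elliptic curves with $A\approx B$ are isogenous, and asked what happens for square-free abelian varieties. Their theorem was extended to varieties fully of type $\mathrm{GSp}$, and to certain products, by Ratazzi \cite{Rat15} and Perucca \cite{Per15}; the latter paper also treats the one-sided relation. For general square-free varieties, Hui \cite{Hui17} showed that the isogeny class is determined after a finite extension of $k$, chosen to make the $\ell$-adic monodromy groups connected. The problem over $k$ itself depends on the other components of these groups.

\subsection{Arbitrary abelian varieties}

Our first result locates the boundary between the positive and negative cases. An abelian variety is \emph{geometrically cube-free} if each of its simple factors over $\kbar$ has multiplicity at most $2$.

\begin{theorem}\label{T:cubefree}
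The following statements hold:
\begin{enumerate}[{\rm(a)}]
\item If $A$ and $B$ are geometrically cube-free and $A\approx B$, then $A$ and $B$ have the same simple factors over $k$. If they are also square-free, then they are isogenous over $k$.
\item Let $Y$ be an abelian variety over $\overline\Q$ that is not cube-free. Then over some number field there are nonisogenous square-free varieties $A\approx B$, both geometrically isogenous to $Y$.
\end{enumerate}
\end{theorem}

Part (a) makes no assumption on endomorphisms or monodromy. Part (b) comes from an elementary product of quadratic twists, which we do not claim as new.

We can also compare a given $B$ with all other abelian varieties.

\begin{theorem}\label{T:classes}
The following statements hold:
\begin{enumerate}[{\rm(a)}]
\item Suppose that each simple factor of $B_\kbar$ either has multiplicity $1$, or has multiplicity $2$ and commutative endomorphism ring. Then $A\preceq B$ if and only if every simple factor of $A$ is a factor of $B$.
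\item Let $B$ be arbitrary, with endomorphism field $L$. Every simple $A\preceq B$ is a factor of $\Res_{L/k}B_L$. In particular, such varieties form finitely many isogeny classes.
\item For each $n\geq1$, there are $2^n$ pairwise nonisogenous simple abelian varieties of dimension $4^n$ over $\Q$ that are equivalent under $\approx$.
\end{enumerate}
\end{theorem}

\subsection{Simple abelian threefolds}

Theorem~\ref{T:classes}(a) covers every $B$ of dimension at most $2$. Simple counterexamples first appear in dimension $3$.

\begin{theorem}\label{T:example}
Let $\alpha$ be a root of $x^3-x^2-2x-8$. Let $A$ be the Weil restriction from $\Q(\alpha)$ to $\Q$ of the elliptic curve
\[
y^2=x^3+\alpha^2,
\]
and let $B$ be the quadratic twist of $A$ by $\Q(\sqrt{-503})$. Then $A$ and $B$ are nonisogenous simple abelian threefolds over $\Q$, and $\#A(\F_p)$ and $\#B(\F_p)$ have the same prime divisors for every prime $p$ of good reduction.
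\end{theorem}

For instance, $\#A(\F_{19})=3^2\cdot7^2\cdot19$ and $\#B(\F_{19})=3\cdot7\cdot19^2$.

Every simple counterexample in this dimension has the same shape. Call an abelian threefold $A$ over $k$ \emph{exceptional} if it is geometrically isogenous to the cube of an elliptic curve with complex multiplication by $\Q(\sqrt{-3})$, and its endomorphism field $L$ satisfies
\[
\Gal(L/k(\sqrt{-3}))\simeq(\cyc3\times\cyc3)\rtimes\cyc2,
\]
with $\cyc2$ acting by inversion. This group has a unique character $\delta$ of order $2$. We will check that $\delta$ extends to a quadratic character $\chi$ of $\Gal(L/k)$.

\begin{theorem}\label{T:threefolds}
Let $A$ and $B$ be simple abelian varieties of dimension at most $3$ over $k$. The following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $A\approx B$, and $A$ is not isogenous to $B$;
\item $A$ is exceptional, and $B$ is isogenous to the twist $A^\chi$.
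\end{enumerate}
\end{theorem}

Of the $410$ Sato--Tate groups of abelian threefolds classified by Fit\'e, Kedlaya, and Sutherland \cite{FKS21}, exceptional threefolds account for two, denoted there by $D(3,1)$ and $J(D(3,1))$. Our proofs do not depend on that classification.

\subsection{Ingredients of the proofs}

\begin{itemize}
\item Serre's theorem on homotheties turns $A\preceq B$ into an inclusion between sets of eigenvalues, with multiplicities forgotten (\S\ref{S:spectra}). This kind of use of homotheties is familiar from the support problem \cite{Lar03}.
\item A theorem of Pink implies that the weights of the Tate module are in convex position. We use this to separate the geometric factors on every component of the monodromy group, which yields a finite criterion (Theorem~\ref{T:criterion}).
\item The polynomials in the criterion have coefficients in the center of an endomorphism algebra. In the cube-free case, this rationality recovers the forgotten multiplicities (\S\ref{S:rigidity}). For cubes of elliptic curves, we are left with a problem about finite subgroups of $\PGL_3$ (\S\ref{S:threefolds}).
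\end{itemize}

For elliptic curves, \cite{HP13} allows $\Lambda$ to be any infinite set. Example~\ref{E:thin} shows that this is not possible in general, even for geometrically simple varieties.

\section{Conventions}

Throughout, $k$ is a number field with absolute Galois group $G_k$, and density means Dirichlet density. The terms \emph{simple}, \emph{isogenous}, and \emph{factor} refer to the ground field unless we add \emph{geometrically}. Factors are taken up to isogeny. A prime is \emph{good} if all varieties under discussion have good reduction there.

We write $\Hom^0$ and $\End^0$ for homomorphisms and endomorphisms over the ground field, tensored with $\Q$. The \emph{endomorphism field} of $A$ is the fixed field of the kernel of the action of $G_k$ on $\End^0(A_\kbar)$; it is a finite Galois extension of $k$.

For a prime $\ell$, put $V(A)=T_\ell(A)\otimes\Ql$. For a linear operator $u$, we write $\Spec(u)$ for its \emph{set} of eigenvalues. The minimal polynomial of an operator on the zero space is $1$. We write $\cyc n$ for the cyclic group of order $n$.

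\section{Background on monodromy groups}

\subsection{Three results from the literature}

Let $C$ be a nonzero abelian variety over $k$, let $V=V(C)$, and let $G$ be the Zariski closure of the image of $G_k$ in $\GL(V)$. We use the following results.

\begin{theorem}[Faltings \cite{Fal83}]\label{T:Faltings}
The representation $V$ of $G_k$ is semisimple and determines $C$ up to isogeny. The group $G^0$ is reductive, and $\End_{G^0}(V)=\End^0(C_\kbar)\otimes\Ql$.
\end{theorem}

\begin{theorem}[Serre {\cite[no.~136, Th\'eor\`eme~2]{Ser00}}; see also \cite{Win02}]\label{T:Serre}
There is an integer $c\geq1$, depending on $C/k$, such that for every prime $\ell$ and every $a\in\F_\ell^\times$, some element of $G_k$ acts on $C[\ell]$ as multiplication by $a^c$.
\end{theorem}

\begin{theorem}[Pink {\cite[Theorem~5.10]{Pin98}}]\label{T:Pink}
The group $G^0$ is generated by the images of its cocharacters whose weights on $V$ lie in $\{0,1\}$.
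\end{theorem}

\subsection{Convex position of the weights}

Fix a maximal torus $T$ of $G^0$ and a Borel subgroup containing it.

\begin{lemma}\label{L:convex}
For each weight $\lambda$ of $T$ on $V$, there is a cocharacter $\nu$ of $T$ such that $\langle\lambda,\nu\rangle>\langle\mu,\nu\rangle$ for every other weight $\mu$ of $V$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of cocharacters of $T$ with weights in $\{0,1\}$. It is finite, since $T$ acts faithfully, and it is stable under the Weyl group. As a representation of the Weyl group, $X_*(T)_\Q$ is the sum of a trivial part, coming from the center, and pairwise nonisomorphic nontrivial irreducible parts, coming from the simple factors of $G^0$. The span of $\mathcal N$ is therefore the rational cocharacter space of a maximal torus of a connected normal subgroup $H$ of $G^0$.

Every cocharacter of $G^0$ is conjugate into $T$, so Theorem~\ref{T:Pink} gives $H=G^0$. Thus $\mathcal N$ spans $X_*(T)_\Q$. Put
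\[
\nu=\sum_{\eta\in\mathcal N}(2\langle\lambda,\eta\rangle-1)\,\eta.
\]
Then $\langle\lambda-\mu,\nu\rangle$ is the number of $\eta\in\mathcal N$ with $\langle\lambda,\eta\rangle\neq\langle\mu,\eta\rangle$, which is positive for $\mu\neq\lambda$.
\end{proof}

\subsection{Multiplicity spaces}\label{S:multiplicity}

Let $\cR=\End^0(C_\kbar)$, with center $\cZ$. For a simple factor $X$ of $C_\kbar$, let $D=\End^0(X)$, let $Z$ be the center of $D$, and put
\[
M=\Hom^0(X,C_\kbar).
\]
This is a right $D$-vector space whose dimension is the multiplicity of $X$. The algebra $\End_D(M)$ is a simple factor of $\cR$, and $Z$ is the corresponding factor of $\cZ$.

\begin{definition}
Let $\Gamma_X$ be the subgroup of $G_k$ that preserves the factor $Z$ and fixes it pointwise. By the Skolem--Noether theorem, each $\sigma\in\Gamma_X$ acts on $\End_D(M)$ as conjugation by an element
\[
u_\sigma\in\GL_D(M),
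\]
which is unique up to $Z^\times$. Let $\Sigma$ be the $Z$-span of the $u_\sigma$.
\end{definition}

The $u_\sigma$ form a projective representation of a finite quotient of $\Gamma_X$. In particular, a power of each $u_\sigma$ lies in $Z^\times$, and $\Sigma$ is a semisimple $Z$-algebra by Maschke's theorem. The $u_\sigma$ commute with $\End^0(C)$. Hence each abelian subvariety $A$ of $C$ over $k$ gives a $\Sigma$-submodule $M_A=\Hom^0(X,A_\kbar)$, of the form $e_AM$ for an idempotent $e_A\in\End^0(C)$.

By Theorem~\ref{T:Faltings}, there is a decomposition
\begin{equation}\label{E:decomposition}
V=\bigoplus_{\tau\colon\cZ\to\Ql}V_\tau,\qquad V_\tau=W_\tau\otimes M_\tau,
\end{equation}
in which the $W_\tau$ are pairwise nonisomorphic irreducible representations of $G^0$, and $M_\tau$ is the simple module over $\cR\otimes_{\cZ,\tau}\Ql$. The group $G_k$ permutes the summands.

If $\tau$ factors through $Z$, then the stabilizer of $V_\tau$ is $\Gamma_X$, and $M\otimes_{Z,\tau}\Ql$ is a sum of copies of $M_\tau$. For $\sigma\in\Gamma_X$, the operator $u_\sigma^{-1}\sigma$ on $V_\tau$ commutes with $\End(M_\tau)$. Therefore
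\begin{equation}\label{E:tensor}
\sigma|_{V_\tau}=w_\sigma\otimes u_\sigma\qquad\text{for some }w_\sigma\in\GL(W_\tau).
\end{equation}
Note also that $V(A)\cap V_\tau=W_\tau\otimes e_AM_\tau$.

\begin{lemma}\label{L:descent}
Let $A,B$ be abelian subvarieties of $C$ over $k$. If $\Hom_\Sigma(M_A,M_B)\neq0$ for some $X$, then $\Hom^0(A,B)\neq0$.
\end{lemma}

\begin{proof}
Choose $\tau$ factoring through $Z$. As a representation of $\Gamma_X$, the space $\Hom_Z(M_A,M_B)\otimes_{Z,\tau}\Ql$ is a sum of copies of $\Hom(e_AM_\tau,e_BM_\tau)$, so the latter has a nonzero invariant vector. It is also the $\tau$-summand of $\Hom^0(A_\kbar,B_\kbar)\otimes\Ql$. The translates of this vector under $G_k/\Gamma_X$ lie in distinct summands, so their sum is a nonzero $G_k$-invariant vector.
\end{proof}

\section{A finite criterion}

\subsection{From point counts to eigenvalues}\label{S:spectra}

\begin{proposition}\label{P:spectra}
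Let $A,B$ be abelian varieties over $k$, and fix a prime $\ell$. The following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $A\preceq B$;
\item for every good $\p$, each root of $P_{A,\p}$ is a root of $P_{B,\p}$;
\item for every $\sigma\in G_k$, we have $\Spec(\sigma|V(A))\subseteq\Spec(\sigma|V(B))$;
\item for every good $\p$, each prime divisor of $\#A(\F_\p)$ divides $\#B(\F_\p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a), and suppose that $\pi$ is a root of $P_{A,\p}$ with $P_{B,\p}(\pi)\neq0$. Take $c$ as in Theorem~\ref{T:Serre} for $A\times B$, and choose $\theta$ with $\theta^c=\pi$. Since $\Lambda$ has density $1$, it contains a prime $r$ that splits completely in $\Q(\theta)$ and is coprime to $\p$ and to $P_{B,\p}(\pi)$. Let $a\in\F_r^\times$ be the reduction of $\theta$ at a prime above $r$.

Some $\sigma\in G_k$ acts on $(A\times B)[r]$ as $a^{-c}$ times a Frobenius element at $\p$. Since $a^c$ is a root modulo $r$ of $P_{A,\p}$ and not of $P_{B,\p}$, this $\sigma$ has eigenvalue $1$ on $A[r]$ and not on $B[r]$. By the Chebotaryov density theorem, there is a prime $\mathfrak q\in S$ with $r\mid\#A(\F_{\mathfrak q})$ and $r\nmid\#B(\F_{\mathfrak q})$. This contradiction proves (b).

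The inclusion in (c) says that the characteristic polynomial on $V(A)$ divides the $(2\dim A)$-th power of the one on $V(B)$. This is a closed condition and Frobenius elements are dense, so (b) implies (c). For Frobenius elements the divisibility takes place in $\Z[t]$. Evaluating at $t=1$, we see that (b) implies (d), and that (c) implies (d) for all good $\p\nmid\ell$. Thus each of (c) and (d) implies (a).
\end{proof}

\subsection{From eigenvalues to endomorphisms}

We now apply \S\ref{S:multiplicity} to $C=A\times B$, so that $M=M_A\oplus M_B$. For $\sigma\in\Gamma_X$, let $m_{A,\sigma},m_{B,\sigma}\in Z[t]$ be the minimal polynomials of $u_\sigma$ on the two summands. Changing $u_\sigma$ rescales both sets of roots by the same factor. Whether one polynomial divides the other thus depends only on the image of $\sigma$ in the Galois group of the endomorphism field of $A\times B$.

\begin{theorem}\label{T:criterion}
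We have $A\preceq B$ if and only if $m_{A,\sigma}$ divides $m_{B,\sigma}$ for every simple factor $X$ of $(A\times B)_\kbar$ and every $\sigma\in\Gamma_X$.
\end{theorem}

\begin{proof}
Both polynomials are separable, since a power of $u_\sigma$ is scalar. For any $\tau$ factoring through $Z$, the divisibility is therefore equivalent to
\begin{equation}\label{E:inclusion}
\Spec(u_\sigma|e_AM_\tau)\subseteq\Spec(u_\sigma|e_BM_\tau).
\end{equation}

Suppose that \eqref{E:inclusion} always holds. Let $\sigma\in G_k$, and consider an orbit of $\sigma$ on the summands of \eqref{E:decomposition}, of length $r$ and containing $V_\tau$. The eigenvalues of $\sigma$ on the corresponding part of $V(A)$ are all the $r$-th roots of the eigenvalues of $\sigma^r$ on $V(A)\cap V_\tau$. The same holds for $B$. Applying \eqref{E:tensor} and \eqref{E:inclusion} to $\sigma^r$, we obtain Proposition~\ref{P:spectra}(c).

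Conversely, suppose that $A\preceq B$. The condition in Proposition~\ref{P:spectra}(c) is Zariski closed, so
\begin{equation}\label{E:allG}
\Spec(g|V(A))\subseteq\Spec(g|V(B))\qquad(g\in G).
\end{equation}
Fix $\tau$ and $\sigma\in\Gamma_X$, and let $\lambda$ be the highest weight of $W_\tau$.

We claim that $\lambda$ is not a weight of any other $W_{\tau'}$. If it were, it would lie in the convex hull of the Weyl orbit of the highest weight of $W_{\tau'}$. By Lemma~\ref{L:convex} it would belong to that orbit, and being dominant, it would equal that highest weight. This is impossible because $W_{\tau'}\not\simeq W_\tau$. Hence the $\lambda$-weight space of $V$ is
\[
V^\lambda=W_\tau^\lambda\otimes M_\tau,\qquad\dim W_\tau^\lambda=1.
\]

The component $\sigma G^0$ contains an element $n$ normalizing $T$ and the Borel subgroup. By \eqref{E:tensor}, it acts on $V_\tau$ as $w\otimes u_\sigma$ for some $w$, and $w$ preserves the unique Borel-stable line $W_\tau^\lambda$. Thus $n$ fixes $\lambda$ and acts on $V^\lambda$ as $\kappa u_\sigma$, for a nonzero scalar $\kappa$.

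A power of $n$ lies in $T$, so $n$ acts on $X_*(T)$ with finite order. Summing the cocharacter of Lemma~\ref{L:convex} over its orbit, we get a cocharacter $\nu$ with the same property that commutes with $n$. Let $V_j$ be the subspace on which $\nu(s)$ acts by $s^j$. Then $n$ preserves each $V_j$, and $V_{j_0}=V^\lambda$ for $j_0=\langle\lambda,\nu\rangle$.

Let $a$ be an eigenvalue of $u_\sigma$ on $e_AM_\tau$. For each $s\in\Ql^\times$, apply \eqref{E:allG} to $g=n\nu(s)$. We find that
\[
\kappa as^{j_0}=bs^j
\]
for some $j$ and some eigenvalue $b$ of $n$ on $V(B)\cap V_j$. There are finitely many pairs $(b,j)$, so one of them occurs for infinitely many $s$. For this pair, $j=j_0$ and $b=\kappa a$. This proves \eqref{E:inclusion}.
\end{proof}

Taking $\sigma=1$, we see in particular that if $A\preceq B$, then each geometrically simple factor of $A_\kbar$ occurs in $B_\kbar$.

\section{Rigidity and finiteness}\label{S:rigidity}

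In this section we prove the positive assertions of Theorems~\ref{T:cubefree} and~\ref{T:classes}. When $M_A\neq0$, define
\[
t_A(\sigma)=\frac{\Trace_Z(u_\sigma|M_A)}{\dim_ZM_A}\qquad(\sigma\in\Gamma_X).
\]

\begin{lemma}\label{L:trace}
If $\dim_DM_A\in\{1,2\}$, then $t_A(\sigma)$ is the average, over the irreducible factors $f$ of $m_{A,\sigma}$ in $Z[t]$, of the mean of the roots of $f$. In particular, it depends only on $m_{A,\sigma}$.
\end{lemma}

\begin{proof}
Since $Z$ is central in $D$, the kernel of each $f(u_\sigma)$ on $M_A$ is a nonzero $D$-subspace, and $M_A$ is the direct sum of these kernels. So either there is one factor $f$, or there are two and both kernels have dimension $1$ over $D$. On the kernel of $f(u_\sigma)$, the characteristic polynomial of $u_\sigma$ over $Z$ is a power of $f$.
\end{proof}

\begin{lemma}\label{L:proportional}
Suppose that $M_A$ and $M_B$ are nonzero and that $t_A=t_B$ on $\Gamma_X$. Then every simple abelian subvariety $A'$ of $A$ with $M_{A'}\neq0$ is a factor of $B$.
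\end{lemma}

\begin{proof}
Modules over the semisimple algebra $\Sigma$ are determined by their traces, so a power of $M_A$ is isomorphic to a power of $M_B$. Hence $\Hom_\Sigma(M_{A'},M_B)\neq0$, and Lemma~\ref{L:descent} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cubefree}(a)]
By Theorem~\ref{T:criterion}, we have $m_{A,\sigma}=m_{B,\sigma}$ for all $X$ and $\sigma$. Lemma~\ref{L:trace} gives $t_A=t_B$ for every $X$. Now apply Lemma~\ref{L:proportional} in both directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:classes}(a)]
If every simple factor of $A$ is a factor of $B$, then clearly $A\preceq B$. For the converse we may assume that $A$ is simple. Choose $X$ with $M_A\neq0$; then $M_B\neq0$ as well.

If $\dim_DM_B=1$, then $m_{B,\sigma}$ is irreducible. Theorem~\ref{T:criterion} gives $m_{A,\sigma}=m_{B,\sigma}$, and we conclude by Lemmas~\ref{L:trace} and~\ref{L:proportional}.

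Otherwise $D=Z$ and $\dim_ZM_B=2$. Embed $Z$ in $\mathbb C$, and let $a,b$ be the eigenvalues of $u_\sigma$ on $M_B$. Their ratio is a root of unity. The characteristic polynomial on $M_A$ is $(t-a)^i(t-b)^j$ for some $i,j\geq0$. The trace of $\sigma$ on $\Hom_Z(M_A,M_B)$ is therefore
\[
i(1+b/a)+j(1+a/b).
\]
Its real part is nonnegative, and it is positive for $\sigma=1$. Averaging over the finite group through which $\Gamma_X$ acts shows that $\Hom_\Sigma(M_A,M_B)\neq0$. Lemma~\ref{L:descent} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:classes}(b)]
By Proposition~\ref{P:spectra}(c), we have $A_L\preceq B_L$. Every simple factor of $A_\kbar$ occurs in $B_\kbar$, so $\cZ$ embeds equivariantly in $\End^0(B_\kbar)$. Hence $G_L\subseteq\Gamma_X$ for all $X$.

For $\sigma\in G_L$, the operator $u_\sigma$ acts on $M_B$ by a scalar in $Z$. By Theorem~\ref{T:criterion}, it acts on $M_A$ by the same scalar. Lemma~\ref{L:descent}, applied over $L$, now gives
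\[
\Hom^0(A,\Res_{L/k}B_L)=\Hom^0(A_L,B_L)\neq0.\qedhere
\]
\end{proof}

\section{The classification in dimension 3}\label{S:threefolds}

In this section we prove Theorem~\ref{T:threefolds}.

\subsection{Powers of an elliptic curve}

Suppose that $C_\kbar$ is isogenous to a power of an elliptic curve $X$. Then $D=Z$ is $\Q$ or an imaginary quadratic field. Write $\Gamma=\Gamma_X$. The action of $Z$ on the tangent space shows that $\Gamma=G_{k'}$, where $k'=kZ$.

An element $\sigma\notin\Gamma$ interchanges the two summands in \eqref{E:decomposition}. Consequently, for each abelian subvariety $A$ of $C$,
\begin{equation}\label{E:outside}
\Trace(\sigma|V(A))=0,\qquad\Spec(\sigma|V(A))=-\Spec(\sigma|V(A))\qquad(\sigma\notin\Gamma).
\end{equation}
If $A\neq0$ has endomorphism field $L$, then $\sigma\mapsto u_\sigma$ embeds $\Gal(L/k')$ in $\PGL_Z(M_A)$.

Given commuting elements $x,y$ of $\PGL_3(Z)$, let $e(x,y)\in Z^\times$ be the commutator of any lifts to $\GL_3(Z)$. Taking determinants gives $e(x,y)^3=1$.

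\subsection{Exceptional threefolds}

\begin{proposition}\label{P:exceptional}
Let $A$ be exceptional. Then $A$ is simple, and $\delta$ extends to a quadratic character $\chi$ of $\Gal(L/k)$. For any such $\chi$, we have $A\approx A^\chi$, and $A^\chi$ is not isogenous to $A$.
\end{proposition}

\begin{proof}
Let $P\simeq\cyc3\times\cyc3$ be the kernel of $\delta$, viewed in $\PGL_3(Z)$. Suppose that $e$ is trivial on $P$. Then $P$ is conjugate over $\overline Z$ to the $3$-torsion subgroup of the diagonal torus. The normalizer of that subgroup acts on it by permuting coordinates, and no permutation acts by inversion. Hence $e$ is nontrivial, and so nondegenerate.

Taking determinants on a $P$-stable subspace of $M_A\otimes\overline Z$ shows that its dimension is divisible by $3$. Thus $P$ is absolutely irreducible, and
\begin{equation}\label{E:invariants}
\End^0(A_\kbar)^P=Z.
\end{equation}
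In particular, $A$ is simple.

We next extend $\delta$, assuming $k'\neq k$. An element $\gamma\in\Gal(L/k)$ outside $\Gal(L/k')$ normalizes $P$ and acts on $Z$ by complex conjugation. It therefore inverts the pairing $e$, so it acts on $P\simeq\F_3^2$ with determinant $-1$. An element of $\GL_2(\F_3)$ with square $-1$ has characteristic polynomial $t^2+1$, and hence determinant $1$. So $\gamma^2$ does not act on $P$ by inversion, which means that $\gamma^2\in P$. Thus $\Gal(L/k)/P\simeq\cyc2\times\cyc2$, and $\delta$ extends.

We have $V(A^\chi)=V(A)\otimes\chi$. By Proposition~\ref{P:spectra} and \eqref{E:outside}, to prove $A\approx A^\chi$ it suffices to show that $\Spec(\sigma|V(A))$ is stable under negation when $\sigma\in\Gamma$ and $\delta(\sigma)=-1$. Such a $\sigma$ has order $2$ in $\PGL_3(Z)$, so the set of eigenvalues of $u_\sigma$ has the form $\{a,-a\}$. The claim follows from \eqref{E:tensor}.

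Finally, $\Hom^0(A_{k'},A^\chi_{k'})$ is the $\delta$-eigenspace of $\Gamma$ on $\End^0(A_\kbar)$. By \eqref{E:invariants} it lies in $Z$, on which $\Gamma$ acts trivially. It is therefore zero.
\end{proof}

\subsection{Completeness of the classification}

It remains to show that (a) implies (b) in Theorem~\ref{T:threefolds}. Let $A\approx B$ be simple, nonisogenous, and of dimension at most $3$. Neither variety can satisfy the hypothesis of Theorem~\ref{T:classes}(a). Both are therefore geometrically isogenous to the cube of an elliptic curve, which is the same curve $X$ by Theorem~\ref{T:criterion}.

\begin{lemma}\label{L:basechange}
The variety $A_{k'}$ is simple and is not isogenous to $B_{k'}$.
\end{lemma}

\begin{proof}
If $A'$ is a simple factor of $A_{k'}$, then $A$ is a factor of $\Res_{k'/k}A'$, so $\dim A'\geq2$. A threefold has room for only one such factor. If $A_{k'}$ and $B_{k'}$ were isogenous, then $V(A)$ and $V(B)$ would have the same character on $\Gamma$, and hence on $G_k$ by \eqref{E:outside}. This contradicts Theorem~\ref{T:Faltings}.
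\end{proof}

Both $M_A$ and $M_B$ have dimension $3$ over $Z$, so
\[
\varepsilon(\sigma)=\frac{\det(u_\sigma|M_B)}{\det(u_\sigma|M_A)}
\]
is a well-defined character of $\Gamma$ of finite order. Let $N$ be its kernel. By Theorem~\ref{T:criterion}, the characteristic polynomials of $u_\sigma$ on $M_A$ and $M_B$ have the same roots. Two distinct monic cubics with the same roots must have the form
\begin{equation}\label{E:swap}
(t-a)^2(t-b)\quad\text{and}\quad(t-a)(t-b)^2,\qquad a\neq b,
\end{equation}
and in this case $\varepsilon(\sigma)=b/a\neq1$. So the two polynomials agree for $\sigma\in N$, and are given by \eqref{E:swap} for $\sigma\notin N$. By Lemma~\ref{L:proportional} over $k'$ and Lemma~\ref{L:basechange}, we have $N\neq\Gamma$.

\begin{lemma}\label{L:irreducible}
The projective representation of $N$ on $M_A$ is absolutely irreducible, and $\varepsilon$ has order $2$.
\end{lemma}

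\begin{proof}
The commutant of $\Sigma$ on $M_A$ is $\End^0(A_{k'})$. This is a division algebra acting on $Z^3$, so it is $Z$ or a cubic extension of $Z$. A cubic extension is its own commutant, so it would contain every $u_\sigma|_{M_A}$. Each $u_\sigma$ would then have three equal or three distinct eigenvalues on $M_A$, contrary to \eqref{E:swap}. Hence $\Gamma$ is absolutely irreducible on $M_A$.

For $\sigma\notin N$, the trace of $\sigma$ on $\End_Z(M_A)$ is
\[
(2a+b)(2a^{-1}+b^{-1})=5+2\bigl(\varepsilon(\sigma)+\varepsilon(\sigma)^{-1}\bigr).
\]
This is constant on the coset $\sigma N$. Averaging over the coset gives
\begin{equation}\label{E:average}
\Trace\bigl(\sigma\,|\,\End_Z(M_A)^N\bigr)=5+2\bigl(\varepsilon(\sigma)+\varepsilon(\sigma)^{-1}\bigr)\geq1.
\end{equation}

By Clifford's theorem, the restriction of $M_A\otimes\overline Z$ to $N$ is scalar, or a sum of three inequivalent lines permuted transitively by $\Gamma$, or irreducible. The group $\Gamma/N$ is cyclic. In the first case, $\Gamma$ would therefore be reducible. In the second, a generator of $\Gamma/N$ would permute the lines cyclically, making the left side of \eqref{E:average} zero. So we are in the third case. The left side of \eqref{E:average} is then $1$, which forces $\varepsilon(\sigma)=-1$.
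\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:threefolds}]
Proposition~\ref{P:exceptional} shows that (b) implies (a). For the converse, keep the notation above, let $P$ be the image of $N$ in $\PGL_Z(M_A)$, and let $s$ be the image of an element of $\Gamma\setminus N$. By \eqref{E:swap} with $b=-a$, every element of $sP$ has order exactly $2$. Hence $s\notin P$ and $s$ acts on $P$ by inversion, so $P$ is abelian.

By Lemma~\ref{L:irreducible} and Schur's lemma, the pairing $e$ is nondegenerate on $P$. Thus $P$ is a nontrivial elementary abelian $3$-group, and $Z$ contains a primitive cube root of unity, so $Z=\Q(\sqrt{-3})$. A lift of a nonidentity element of $P$ is conjugate to a nontrivial scalar multiple of itself, and so has trace zero. Therefore
\[
1=\dim_Z\End_Z(M_A)^P=9/\#P.
\]
We conclude that $A$ is exceptional and that $\varepsilon=\delta$.

By \eqref{E:swap}, we have $\Trace(u_\sigma|M_B)=\delta(\sigma)\Trace(u_\sigma|M_A)$ for all $\sigma\in\Gamma$. Together with \eqref{E:tensor} and \eqref{E:outside}, this shows that $V(B)$ and $V(A^\chi)$ have the same character. Theorem~\ref{T:Faltings} completes the proof.
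\end{proof}

\section{Explicit realizations}

\subsection{An exceptional threefold over $\Q$}

Weil restrictions from cubic fields of elliptic curves with $j=0$ are used in \cite[\S8]{FKS21} to realize Sato--Tate groups. We use the same construction, with a twisting parameter whose norm is a cube.

\begin{proof}[Proof of Theorem~\ref{T:example}]
The polynomial $x^3-x^2-2x-8$ is irreducible, of discriminant $-2^2\cdot503$. Let $\alpha_1,\alpha_2,\alpha_3$ be its roots, and put
\[
k'=\Q(\sqrt{-3}),\qquad K=k'(\alpha_1,\alpha_2,\alpha_3).
\]
Then $\Gal(K/k')\simeq\mathrm S_3$. Since $\alpha_1\alpha_2\alpha_3=8$, we can choose cube roots $\beta_i$ of $\alpha_i$ with $\beta_1\beta_2\beta_3=2$.

The action on the $\beta_i$ embeds $H=\Gal(K(\beta_1,\beta_2,\beta_3)/k')$ in $U\rtimes\mathrm S_3$, where $U$ is the group of triples of cube roots of unity with product $1$. The only $\mathrm S_3$-stable subgroups of $U$ are the trivial group, the diagonal $\mu_3$, and $U$.

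The $2$-adic Newton polygon shows that the $\alpha_i$ lie in $\Q_2$, with valuations $0,1,2$. So $K$ embeds in the unramified field $\Q_2(\sqrt{-3})$, where $\alpha_1/\alpha_2$ has valuation prime to $3$. Thus $\beta_1/\beta_2\notin K$. It follows that $H\cap U\not\subseteq\mu_3$, and hence that $H=U\rtimes\mathrm S_3$.

Over $K$, the variety $A$ is the product of the three curves $E_i\colon y^2=x^3+\alpha_i^2$. An isomorphism $E_i\to E_j$ over $\overline\Q$ is given by $(x,y)\mapsto(v^2x,v^3y)$ with $v=\beta_j/\beta_i$. The endomorphism field of $A$ is therefore
\[
L=K(\beta_1/\beta_2,\ \beta_2/\beta_3),\qquad\Gal(L/k')\simeq(U/\mu_3)\rtimes\mathrm S_3.
\]
The group $\mathrm S_3$ acts on $U/\mu_3\simeq\cyc3$ through its sign, so $A$ is exceptional. The character $\delta$ is this sign, and it is the restriction of the quadratic character of $\Q(\sqrt{-503})$. Now apply Propositions~\ref{P:exceptional} and~\ref{P:spectra}, noting that a quadratic twist of a simple variety is simple.
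\end{proof}

\begin{remark}
The point counts can be compared directly. They are equal unless $p\equiv1\pmod3$ and $-503$ is not a square modulo $p$. In that case, $p=\p_1\p_2$ in $\Q(\alpha)$, with $\p_i$ of degree $i$. The norm condition shows that the reduction of the elliptic curve at $\p_2$ is the base change of its reduction at $\p_1$. If the latter has $m$ points and $m'=2p+2-m$, then
\[
\#A(\F_p)=m^2m',\qquad\#B(\F_p)=m\,m'^2.
\]
For $p=19$, the curve at $\p_1$ is $y^2=x^3+9$, with $m=21$ and $m'=19$.
\end{remark}

\subsection{Geometric isogeny classes containing a cube}

\begin{proof}[Proof of Theorem~\ref{T:cubefree}(b)]
Write $Y$ up to isogeny as $X^3\times X_1\times\cdots\times X_r$, with simple factors that need not be distinct. Choose a number field $k$ over which these factors and all homomorphisms between them are defined. Let $\psi,\psi',\chi_1,\dots,\chi_r$ be independent quadratic characters of $G_k$, and put
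\[
A=X\times X^\psi\times X^{\psi'}\times\prod_iX_i^{\chi_i},\qquad
B=X\times X^\psi\times X^{\psi\psi'}\times\prod_iX_i^{\chi_i}.
\]
There are no nonzero homomorphisms over $k$ between factors twisted by different characters. So $A$ and $B$ are square-free and nonisogenous. For $\sigma\in G_k$, the sets
\[
\{1,\psi(\sigma),\psi'(\sigma)\}\quad\text{and}\quad\{1,\psi(\sigma),\psi\psi'(\sigma)\}
\]
both equal $\{1\}$ if $\psi(\sigma)=\psi'(\sigma)=1$, and both equal $\{\pm1\}$ otherwise. Proposition~\ref{P:spectra} gives $A\approx B$.
\end{proof}

\subsection{Large classes of simple varieties}

\begin{proof}[Proof of Theorem~\ref{T:classes}(c)]
Let $W\subset\GL_4(\Z)$ be the Weyl group of type $D_4$, consisting of the signed permutation matrices with an even number of minus signs. Let $\rho_+$ be its defining representation, and let $\rho_-=\rho_+\otimes\det$. Both are absolutely irreducible. They are nonisomorphic, since a reflection has traces $2$ and $-2$.

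An element of determinant $-1$ lies over a transposition or a $4$-cycle. Its set of eigenvalues is $\{\pm1\}$ or $\{\pm1,\pm i\}$. Hence $\rho_+(w)$ and $\rho_-(w)$ have the same set of eigenvalues for every $w\in W$. The same then holds for the $2^n$ pairwise nonisomorphic absolutely irreducible representations
\[
\rho=\rho_\pm\boxtimes\cdots\boxtimes\rho_\pm
\]
of $W^n$.

The invariants of $W^n$ on $\Q^{4n}$ form a polynomial ring, so $W^n$ is a Galois group over $\Q$ by Hilbert's irreducibility theorem. Fix an elliptic curve $E/\Q$ without complex multiplication, and let $A_\rho$ be the twist of $E^{4^n}$ by $\rho$, as in \cite{MRS07}. Then
\[
V(A_\rho)=V(E)\otimes\rho,\qquad\Hom^0(A_\rho,A_{\rho'})=\Hom_{\Q[W^n]}(\rho,\rho').
\]
Thus the $A_\rho$ are simple and pairwise nonisogenous. They are equivalent under $\approx$ by Proposition~\ref{P:spectra}.
\end{proof}

\subsection{Smaller sets of primes $\ell$}

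Finally, we show that $\Lambda$ cannot be an arbitrary infinite set in Theorem~\ref{T:cubefree}(a). The example uses CM abelian varieties with the same division fields, a phenomenon exhibited by Lombardo \cite{Lom23}.

\begin{example}\label{E:thin}
Let $F$ be a cyclic CM field of degree $8$, and let $s$ generate its Galois group. In the group ring, consider the CM types
\[
\Phi=1+s+s^2+s^3,\qquad\Phi'=1+s+s^3+s^6.
\]
They are primitive, and neither is a translate of the other. We have
\[
\Phi'=v\Phi,\qquad\Phi=v'\Phi',\qquad\text{where }v=1-s^2+s^3,\quad v'=1+s^2-s^5.
\]
By the theory of complex multiplication, there are abelian fourfolds $A,A'$ over a number field $k\supseteq F$, with multiplication by $\mathcal O_F$, whose Frobenius endomorphisms are given by Hecke characters $\psi,\psi'$ of infinity types $\Phi\circ N_{k/F}$ and $\Phi'\circ N_{k/F}$. They are geometrically simple and not geometrically isogenous.

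The characters $\psi'/\psi^v$ and $\psi/\psi'^{v'}$ have finite order, so we may enlarge $k$ to make them trivial. Let $\Lambda$ be the set of primes inert in $F$, which has density $1/2$. For $\ell\in\Lambda$ and a good prime $\p$ of degree $1$, we have $\p\nmid\ell$. Moreover, $\ell$ divides $\#A(\F_\p)=N_{F/\Q}(1-\psi(\p))$ if and only if $\psi(\p)\equiv1\pmod\ell$, and likewise for $A'$. The relations between $\psi$ and $\psi'$ make these two congruences equivalent. So $\#A(\F_\p)$ and $\#A'(\F_\p)$ have the same prime divisors in $\Lambda$.
\end{example}

\end{document}
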